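\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\W}{{\cal W}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\F}{{\cal F}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\begin{document}
\title{Einstein--Weyl geometry and the dKP equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Dunajski, Mason and Tod that a
three-dimensional Einstein--Weyl (EW) space with a constant weighted vector has
the local form $h=\d y^2-4\d x\d t-4u\d t^2$, $\nu=-4u_x\d t$, with $u$ a solution
of the dispersionless Kadomtsev--Petviashvili (dKP) equation.

The EW condition is written as the vanishing of one three-form, polynomial in a
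spectral parameter. The derivative of this form with respect to the parameter is
known from the Bianchi identity, and it fixes the weight of the vector. The
constant term is the dKP equation.

The same formulae are used to recover the characterisation of dKP minitwistor
spaces by a section of $\kappa^{-1/4}$.
\end{abstract}

\section{Three-dimensional Weyl spaces and null triads}

The purpose of this paper is to simplify the proof of the main theorem of
Dunajski, Mason and Tod \cite{DMT}: EW spaces with a constant weighted vector are
locally the same as those defined by solutions of the dKP equation.

The proof in \cite{DMT} decomposes the curvature tensor and finds the weight of
the vector by treating three algebraic types of $\d\nu$ in turn. It then
constructs coordinates and evaluates the six components of the trace-free Ricci
tensor. Godli\'nski and Nurowski \cite{GN} showed that a parallel line field is
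enough. They integrate the structure equations for each subalgebra of
$\mathfrak{co}(2,1)$, and then compute and solve the EW equations in the resulting
coordinates. Neither paper displays the Ricci calculation. Versions in higher
dimensions, which use the holonomy of the Weyl connection, are in \cite{DG,DP}.

We shall use moving frames, as in \cite{GN}, but solve all the EW equations except
one before choosing coordinates. This takes a single differentiation with respect
to the spectral parameter. No curvature decomposition or list of subalgebras is
needed, and the only curvature to be calculated in coordinates is one two-form.

The rest of this section derives the formulae that we need. In section 2 we prove
the theorem, in the stronger form of \cite{GN}, using nothing beyond the Frobenius
theorem and the Poincar\'e lemma. In section 3 we deduce the twistor form of the
theorem from Hitchin's correspondence.

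\medskip

Let $\W$ be a connected three-manifold, either complex or real and smooth. All
arguments are local. A Weyl structure on $\W$ is a conformal class $[h]$ together
with a torsion-free connection $D$ such that $Dh=\nu\otimes h$. The pair $(h,\nu)$
determines $D$, and $(\phi^2h,\ \nu+2\d\ln\phi)$ represents the same structure. A
non-zero vector field $l$ is \emph{constant of weight $m$} if
\[
Dl=\frac m2\,\nu\otimes l .
\]
Such a field has no zeros, and it spans a parallel line field. Parallel transport
is conformal, so a parallel line field is null either everywhere or nowhere.

Write $R$ for the curvature of $D$, and $\mathrm{Ric}(Y,Z)$ for the trace of
$X\mapsto R(X,Y)Z$. The structure is \emph{flat} if $R=0$. It is
\emph{Einstein--Weyl} if the symmetric part of $\mathrm{Ric}$ is a multiple of $h$,
or equivalently if $\mathrm{Ric}(n,n)=0$ for every complex null vector $n$.

A \emph{null triad} is a basis of one-forms $(a,b,c)$ with
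\[
h=b^2-4ac .
\]
Any null one-form can be taken as $a$, and any unit one-form as $b$, provided that
on a real manifold we allow complex-valued triads. In Lorentzian signature, which
we take to be $(++-)$, a real null $a$ extends to a real triad.

Put $\beta=\nu/2$. The condition $Dh=\nu\otimes h$ says that the connection matrix
is $\beta\,\mathrm{Id}$ plus a one-form with values in $\mathfrak{so}(h)$. Thus
there are one-forms $\gamma,\sigma,\tau$ such that
\begin{equation}\label{triad}
\begin{aligned}
Da&=(\beta+\sigma)\otimes a-\tau\otimes b,\\
Db&=\beta\otimes b+2\gamma\otimes a-2\tau\otimes c,\\
Dc&=(\beta-\sigma)\otimes c+\gamma\otimes b .
\end{aligned}
\end{equation}
Vanishing of the torsion means that these equations also hold with $\d$ and
$\wedge$ in place of $D$ and $\otimes$. Introduce a parameter $\la$, denote
$\p/\p\la$ by a prime, and set
\[
\om=a\la^2+b\la+c,\qquad Q=\tau\la^2+\sigma\la+\gamma .
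\]
The form $\om$ is null for each $\la$, and its values give every null direction
except that of $a$. With $D$ and $\d$ acting at fixed $\la$, the system
(\ref{triad}) becomes
\begin{equation}\label{conn}
D\om=(\beta-Q')\otimes\om+Q\otimes\om' .
\end{equation}
Differentiating in $\la$ gives
$D\om'=-Q''\otimes\om+\beta\otimes\om'+Q\otimes\om''$. Substitute both expressions
into
\[
R\om=\d(\beta-Q')\otimes\om-(\beta-Q')\wedge D\om+\d Q\otimes\om'-Q\wedge D\om'
\]
to find
\begin{equation}\label{curv}
R\om=(\d\beta-K')\otimes\om+K\otimes\om',\qquad\mbox{where}\quad
K:=\d Q+Q'\wedge Q .
\end{equation}

The first part of the next lemma is Cartan's criterion \cite{C43}. The second is a
rearrangement of the Bianchi identity, and its use is the one step of the proof
that we have not seen elsewhere.

\begin{lemma}\label{key}
Let $E:=K\wedge\om$. A Weyl structure is EW iff $E=0$ for all $\la$. For every
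Weyl structure
\begin{equation}\label{deriv}
E'=(2K'-\d\beta)\wedge\om .
\end{equation}
\end{lemma}
{\bf Proof.} Let $n$ be the null vector dual to $\om$. The vectors $n$ and $n'$
are independent, and $h(n,n)=h(n,n')=0$, so they span $\ker\om$. Raising an index
with $h$ changes the curvature only by a multiple of the identity. Hence
(\ref{curv}) gives
\[
R(X,Y)n=K(X,Y)\,n'+S(X,Y)\,n
\]
for some two-form $S$. Put $Y=n$ and take the trace over $X$:
\[
\mathrm{Ric}(n,n)=K(n',n)+S(n,n)=K(n',n).
\]
This is zero iff $K$ vanishes on $\ker\om$, that is iff $E=0$.

As $D$ is torsion-free, the totally skew part of (\ref{curv}) vanishes, so
$K\wedge\om'=(K'-\d\beta)\wedge\om$. Adding $K'\wedge\om$ to both sides gives
(\ref{deriv}).\qed

\section{The dKP form of an Einstein--Weyl structure}

We shall work with triads for which $\tau=0$. By (\ref{triad}) this holds iff $a$
spans a parallel line, and in that case
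\begin{equation}\label{K}
K=\d\gamma+\sigma\wedge\gamma+\la\,\d\sigma,\qquad
E'=\d(2\sigma-\beta)\wedge\om .
\end{equation}
If in addition $\beta=2\sigma$, then $E$ is independent of $\la$, and the torsion
equations are
\begin{equation}\label{str}
\d a=3\sigma\wedge a,\qquad
\d b=2\sigma\wedge b+2\gamma\wedge a,\qquad
\d c=\sigma\wedge c+\gamma\wedge b .
\end{equation}

\begin{prop}\label{direct}
For any function $u(x,y,t)$, the vector $\p_x$ is null and constant of weight
$-1/2$ for the Weyl structure
\begin{equation}\label{form}
h=\d y^2-4\d x\d t-4u\d t^2,\qquad \nu=-4u_x\d t .
\end{equation}
This structure is EW iff $u$ satisfies the dKP equation
\begin{equation}\label{dkp}
(u_t-uu_x)_x=u_{yy}.
\end{equation}
\end{prop}
{\bf Proof.} Take $(a,b,c)=(\d t,\ \d y,\ \d x+u\d t)$ and solve (\ref{str}) for
$\sigma$ and $\gamma$. The first equation says that $\sigma=-p\,\d t$ for some
function $p$. The second says that $\gamma=-p\,\d y-r\,\d t$ for some function
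$r$. The third is then $\d u\wedge\d t=(p\,\d x+r\,\d y)\wedge\d t$. So there is
exactly one solution,
\begin{equation}\label{sol}
\sigma=-u_x\d t,\qquad \gamma=-u_x\d y-u_y\d t .
\end{equation}
With $\tau=0$ and $\beta=2\sigma$, these forms define by (\ref{triad}) a
torsion-free connection for which $Dh=4\sigma\otimes h$. It is therefore the
connection of (\ref{form}). From $h(\p_x,\cdot)=-2a$ and $Da=3\sigma\otimes a$ we
obtain $D\p_x=-\sigma\otimes\p_x=-\frac14\nu\otimes\p_x$.

Since $E$ is independent of $\la$, we may evaluate it at $\la=0$:
\begin{align*}
E&=(\d\gamma+\sigma\wedge\gamma)\wedge c\\
&=\big(-u_{xx}\,\d x\wedge\d y-u_{xy}\,\d x\wedge\d t
+(u_{xt}-u_x^2-u_{yy})\,\d y\wedge\d t\big)\wedge(\d x+u\d t)\\
&=\big((u_t-uu_x)_x-u_{yy}\big)\,\d x\wedge\d y\wedge\d t .
\end{align*}
Now apply Lemma \ref{key}.\qed

The converse is the main result.

\begin{prop}[\cite{DMT,GN}]\label{main}
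Suppose that a complex or Lorentzian three-dimensional EW space has a constant
vector of any weight or, more generally, a parallel line field. Then near each
point there are coordinates and a conformal scale in which the structure is
{\em(\ref{form})}, with $u$ a solution of {\em(\ref{dkp})}.
\end{prop}
The EW condition enters through the following lemma, which holds in every
signature.

\begin{lemma}\label{weight}
On a three-dimensional EW space, the form $\beta-2\sigma$ is closed in every triad
with $\tau=0$. Unless the space is flat, every parallel line field is null and
every constant weighted vector has weight $-1/2$.
\end{lemma}
{\bf Proof.} A two-form which is independent of $\la$, and whose product with
$\om$ vanishes for all $\la$, has zero product with $a$, $b$ and $c$. It is
therefore zero. Applied to (\ref{K}), where $E'=0$, this gives
$\d\beta=2\d\sigma$.

If also $\d\sigma=0$, then $K$ is independent of $\la$, so $E=0$ forces $K=0$, and
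(\ref{curv}) shows that the space is flat. It remains to obtain $\d\sigma=0$ in the
two excluded situations.
\begin{itemize}
\item Given a non-null parallel line, choose $b$ dual to it. Then $\gamma=\tau=0$
by (\ref{triad}). Thus $E=\la\,\d\sigma\wedge\om$, and so $\d\sigma=0$.
\item Given a null constant vector $l$ of weight $m\neq-1/2$, choose
$a=h(l,\cdot)$. Then $Da=(m+2)\beta\otimes a$, so $\tau=0$ and
$\sigma=(m+1)\beta$. The relation $\d\beta=2\d\sigma$ becomes $(2m+1)\d\beta=0$,
and again $\d\sigma=0$.\qed
\end{itemize}

\noindent
{\bf Proof of Proposition \ref{main}.} A flat space has parallel null lines, so by
Lemma \ref{weight} we may assume that the given line is null. Choose $a$ dual to
it. Then $\tau=0$ and $\d a=(\beta+\sigma)\wedge a$, and the Frobenius theorem
allows us to take $a=\d t$.

The form $\beta$ is determined by $h$, and $\beta+\sigma$ is determined by $a$.
Rescaling $h$ by $\phi^2$ with $a$ held fixed therefore adds $3\,\d\ln\phi$ to
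$\beta-2\sigma=3\beta-2(\beta+\sigma)$. This form is closed by Lemma \ref{weight},
so we can choose the scale to make $\beta=2\sigma$. Equations (\ref{str}) now hold
for every null triad of $h$ with $a=\d t$.

We integrate them in order. The Poincar\'e lemma on the surfaces of constant $t$
shows that a one-form $\theta$ with $\d\theta\wedge\d t=0$ is exact modulo $\d t$.

The first equation gives $\sigma\wedge\d t=0$. The second then gives
$\d b\wedge\d t=0$, so $b=\d y+g\,\d t$ for some functions $y$ and $g$. Replace
$(b,c)$ by $(\d y,\ c-\frac12g\,\d y-\frac14g^2\d t)$, which leaves $h$ unchanged.
In the new triad the second equation implies $\gamma\wedge\d y\wedge\d t=0$. The
third then gives $\d c\wedge\d t=0$, so $c=\d x+u\,\d t$ for some functions $x$
and $u$.

These $(x,y,t)$ are coordinates, because $a\wedge b\wedge c\neq0$. We have reached
the triad of Proposition \ref{direct}, so (\ref{sol}) holds and
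$\nu=4\sigma=-4u_x\d t$. The structure is thus (\ref{form}), and $u$ satisfies
(\ref{dkp}) by the same proposition.\qed

\noindent
{\bf Remarks:}
\begin{itemize}
\item No analyticity is needed in the real case, and the proof covers points at
which $\d\nu$ vanishes or changes its algebraic type.
\item A definite metric has no real null vectors. By Lemma \ref{weight}, a
Riemannian EW space with a constant weighted vector is flat, and it takes the form
(\ref{form}) after complexification.
\end{itemize}

\section{Twistor theory of the parallel null line}

In this section $\W$ is complex. Let $\F\to\W$ be the $\CP^1$-bundle of null
planes. A triad gives it a fibre coordinate: $\la$ labels the plane $\ker\om$, and
$\la=\infty$ labels $\ker a$.

We shall use Hitchin's correspondence \cite{H82} in the following form. Germs of
complex three-dimensional EW spaces correspond bijectively to germs of complex
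surfaces $\Z$ along a smooth rational curve with normal bundle $\Oo(2)$. For
suitable representatives there is a surjective submersion $q:\F\to\Z$, whose
fibres are the lifts of the connected totally geodesic null surfaces of $\W$. It
embeds the fibre of $\F$ over $p\in\W$ as a curve $C_p$ with normal bundle
$\Oo(2)$, and these curves are the deformations of the given one. Let $\kappa$ be
the canonical bundle of $\Z$.

\begin{prop}[\cite{DMT}]\label{twistor}
Under this correspondence, the EW spaces defined by solutions of the dKP equation
are exactly those for which $\Z$ carries a line bundle $N$ with
$N^4\cong\kappa^{-1}$ and a non-zero holomorphic section $s$ of $N$.
\end{prop}
{\bf Proof.} Put $\eta=\d\la+Q$ and $\Pi=\eta\wedge\om$. By (\ref{conn}), the
plane $\ker\om$ is parallel along a curve iff $\eta$ vanishes on that curve. The
kernel of $\Pi$ is therefore the tangent space to the fibres of $q$. Let $\hat\d$
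be the exterior derivative on $\F$. We have
$\hat\d\om=(\beta-Q')\wedge\om+\eta\wedge\om'$ and $\hat\d\eta=K+\eta\wedge Q'$.
Since $E=0$, it follows that
\begin{equation}\label{dPi}
\hat\d\Pi=(\beta-2Q')\wedge\Pi=(\beta-2\sigma-4\la\tau)\wedge\Pi .
\end{equation}
In terms of $\mu=1/\la$,
\begin{equation}\label{pole}
\mu^4\,\Pi=(-\d\mu+\tau+\sigma\mu+\gamma\mu^2)\wedge(a+b\mu+c\mu^2).
\end{equation}
Thus $\Pi$ has no zeros, and has a pole of order four along $\la=\infty$.

For a dKP solution we have $\tau=0$ and $\beta=2\sigma$. By (\ref{pole}), the
hypersurface $\la=\infty$ is then a union of fibres of $q$, so it is the preimage
of a smooth curve $\Delta\subset\Z$. By (\ref{dPi}) the form $\Pi$ is closed, so
it descends to a meromorphic two-form on $\Z$ with divisor $-4\Delta$. Take
$N=\Oo(\Delta)$ with its canonical section.

Conversely, let $N$ and $s$ be given. By adjunction $\kappa$ has degree $-4$ on
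each $C_p$, so $N$ has degree one. If $s$ vanishes to order $k$ along $C_p$, its
leading coefficient is a non-zero section of $\Oo(1-2k)$, whence $k=0$. So $s$ has
one simple zero on each $C_p$. This zero depends holomorphically on $p$, and we
choose the triad to place it at $\la=\infty$.

The two-forms $q^*(s^{-4})$ and $\Pi$ now have the same kernel and the same
divisor. Their ratio $f$ is holomorphic and nowhere zero on $\F$, so it is
constant on each $\CP^1$. The form $f\Pi$ is pulled back from a surface, and is
therefore closed. Put $\rho=\beta-2\sigma+\d\ln f$. Using (\ref{dPi}) and
contracting $\hat\d(f\Pi)=0$ with $\p_\la$, we find
\[
(\rho-4\la\tau)\wedge(a\la^2+b\la+c)=0 .
\]
The coefficients of $\la^3$ and $\la^0$ show that $\tau$ is a multiple of $a$ and
that $\rho$ is a multiple of $c$. The coefficient of $\la^2$ is
$\rho\wedge a-4\tau\wedge b$, and it vanishes only if both multiples are zero.
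Hence $\tau=0$, the line spanned by $a$ is parallel, and Proposition \ref{main}
applies.\qed

\noindent
{\bf Remarks:}
\begin{itemize}
\item Suppose that an anti-holomorphic involution of $\Z$ preserves one of the
curves $C_p$ and the zero set of $s$. It induces an anti-holomorphic involution of
$\W$ which fixes $p$ and preserves the Weyl structure and the parallel null line.
The fixed set is a real EW space with a real null line, so it is Lorentzian, and
Proposition \ref{main} gives a real $u$. Conversely, for real analytic $u$,
complex conjugation of $(x,y,t,\la)$ descends to such an involution.
\item The description of the dKP equation by a closed and simple two-form is taken
from \cite{DMT}; see also \cite{N} for a Pfaffian version. For the connection
(\ref{sol}), the kernel of $\Pi$ is spanned by the Lax pair of \cite{DMT},
\[
\p_t-u\p_x-\la\p_y+u_y\p_\la,\qquad \p_y-\la\p_x+u_x\p_\la .
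\]
\end{itemize}

\end{document}
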